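\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ehr}{Ehr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\title{A short proof of unimodality for lattice parallelepipeds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{MSC2020 Subject Classification:} 52B20, 05A20.}

\begin{document}

\begin{abstract}
Schepers and Van Langenhoven showed that every lattice parallelepiped has a unimodal Ehrhart $\delta$-vector, and that this vector is alternatingly increasing when there is an interior lattice point. We give a short and self-contained proof of both results. It rests on one family of linear inequalities, which is preserved when a counting polynomial is multiplied by $n$ or by $n+1$.
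\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $P\subset\R^m$ be a \textit{lattice polytope}, that is, a polytope with vertices in $\Z^m$, and let $d$ be its dimension. Write $\sharp(nP)$ for the number of lattice points in the dilate $nP$. The \textit{Ehrhart generating series} of $P$ has the form
\[ \Ehr(P,t)=\sum_{n=0}^{\infty}\sharp(nP)\,t^n=\frac{\delta_0+\delta_1t+\cdots+\delta_dt^d}{(1-t)^{d+1}}. \]
We write $\delta(P,t)$ for the numerator and call $\delta(P)=(\delta_0,\ldots,\delta_d)$ the \textit{$\delta$-vector} of $P$; it is also known as the $h^*$-vector. It is \textit{unimodal} if $\delta_0\leqslant\cdots\leqslant\delta_c\geqslant\cdots\geqslant\delta_d$ for some index $c$.

Schepers and Van Langenhoven \cite[Question 1.1]{SVL} asked whether $\delta(P)$ is unimodal whenever $P$ is \textit{integrally closed}, meaning that each lattice point of $nP$ is a sum of $n$ lattice points of $P$. Ferroni \cite{Ferroni} has recently found counterexamples. For \textit{lattice parallelepipeds}, however, the answer is yes, and this is the main theorem of \cite{SVL}. There it is also shown that an interior lattice point forces the $\delta$-vector of a parallelepiped to be \textit{alternatingly increasing} (see Definition~\ref{AltIncr}).

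The proofs that we know all write $\delta(P,t)$ as a sum of \textit{refined Eulerian polynomials}. A sum of unimodal sequences need not be unimodal, so the work lies in controlling these summands. One way is to locate their peaks. In \cite{SVL} this is done by means of products of triangles and segments, together with a theorem of Athanasiadis \cite{Athanasiadis} on special simplices. Kubitzke and Nevo \cite{KubitzkeNevo} had located the peaks using a Lefschetz property of barycentric subdivisions. Beck, Jochemko and McCullough \cite[\S 3]{BJM} gave an elementary induction: they express each polynomial through all those of the previous dimension, and regroup the terms into symmetric parts in four separate cases. With the same recurrence, Conger \cite[\S 7]{Conger} showed that the coefficients of all these polynomials can be arranged in one long unimodal sequence.

The other way is through interlacing zeros. By results of Br\"and\'en \cite[Thm.\ 4.2]{Branden} and of Savage and Visontai \cite{SavageVisontai}, the sums in question have only real zeros, so that Newton's inequalities apply. This method extends both results to lattice zonotopes \cite{BJM,BrandenSolus}.

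In Section~\ref{section2} we treat each summand on its own, building it up one linear factor at a time. We show that its coefficients satisfy
\[ h_i\leqslant h_j\qquad\text{whenever } i\leqslant j \text{ and } i+j<d. \]
Unimodality only needs $j=i+1$. The point of allowing all $j$ is that the statement then reproduces itself: the induction step is the single identity (\ref{key}), with no distinction by parity or by the position of a peak. Both results of \cite{SVL} follow in a few lines (Theorem~\ref{Unimodal} and Proposition~\ref{Interior}). The inequalities themselves are equivalent to those of \cite[Cor.\ 4.4]{KubitzkeNevo}; our contribution is their proof. The nearest earlier argument is \cite[Cor.\ 2.10]{SVL}, where similar rearrangements are made for the factor $n+1$ alone and under additional hypotheses. No result from the literature is used in our proofs.

\section{The \texorpdfstring{$\delta$}{delta}-vector of a lattice parallelepiped}\label{section2}

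After a lattice translation, a lattice parallelepiped of dimension $d$ has the form
\[ P=\Big\{\sum_{r=1}^d\lambda_rv_r \;\Big|\; 0\leqslant\lambda_r\leqslant1\Big\} \]
with $v_1,\ldots,v_d\in\Z^m$ linearly independent. We refer to the $\lambda_r$ as the \textit{coordinates} of a point. Let $\Pi$ be the set of lattice points of $P$ whose coordinates all lie in $[0,1)$. For $p\in\Pi$, let $z(p)$ be the number of coordinates of $p$ that vanish.

For integers $0\leqslant z\leqslant d$ we define
\[ A_{d,z}(t)=\sum_{k\in\Z}a_k(d,z)\,t^k=(1-t)^{d+1}\sum_{n=0}^\infty n^{d-z}(n+1)^z\,t^n, \]
where $0^0=1$. Thus $A_{0,0}(t)=1$, and $a_k(d,z)=0$ for $k<0$. These are the refined Eulerian polynomials, or the $A$-polynomials of \cite{SVL} with different indices. We begin with a direct count that gives the formula of \cite[Prop.\ 2.2]{SVL}.

\begin{Lem}\label{count}
We have $\delta(P,t)=\sum_{p\in\Pi}A_{d,z(p)}(t)$.
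\end{Lem}

\begin{proof}
Each lattice point in the linear span of $P$ is uniquely of the form $p+\sum_r c_rv_r$ with $p=\sum_r\lambda_rv_r\in\Pi$ and $c_r\in\Z$. It lies in $nP$ if and only if $0\leqslant\lambda_r+c_r\leqslant n$ for all $r$. This leaves $n+1$ choices for $c_r$ if $\lambda_r=0$, and $n$ choices otherwise. Hence $\sharp(nP)=\sum_{p\in\Pi}n^{d-z(p)}(n+1)^{z(p)}$ for all $n\geqslant0$.
\end{proof}

For $d=4$ the coefficients $a_k(d,z)$ are as follows.
\[
\begin{array}{c|ccccc}
 & k=0 & k=1 & k=2 & k=3 & k=4\\ \hline
z=0 & 0 & 1 & 11 & 11 & 1\\
z=1 & 0 & 2 & 14 & 8 & 0\\
z=2 & 0 & 4 & 16 & 4 & 0\\
z=3 & 0 & 8 & 14 & 2 & 0\\
z=4 & 1 & 11 & 11 & 1 & 0
\end{array}
\]

\subsection{Multiplication by a linear factor}

For $d\geqslant1$, every $A_{d,z}(t)$ arises from one of the previous dimension by inserting a factor $n+\varepsilon$ with $\varepsilon\in\{0,1\}$. The next lemma records the effect on the coefficients. Its content is known, see \cite[\S\S 2--3]{Conger} and \cite[Lemmas 2.3 and 2.6]{SVL}.

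\begin{Lem}\label{recurrence}
\begin{enumerate}
\item Let $0\leqslant z\leqslant d-1$ and $\varepsilon\in\{0,1\}$. Put $g_k=a_k(d-1,z)$ and $h_k=a_k(d,z+\varepsilon)$. Then, for all $k\in\Z$,
\[ h_k=(k+\varepsilon)\,g_k+(d+1-k-\varepsilon)\,g_{k-1}. \tag{$\ast$}\label{rec} \]
\item For $0\leqslant z\leqslant d$, the series $A_{d,z}(t)$ is a polynomial of degree at most $d$ with nonnegative coefficients, and $a_{d-k}(d,z)=a_k(d,d-z)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) The operator $t\frac{\mathrm{d}}{\mathrm{d}t}+\varepsilon$ multiplies the coefficient of $t^n$ by $n+\varepsilon$. So it sends $g(t)/(1-t)^d$ to $h(t)/(1-t)^{d+1}$, where $g=A_{d-1,z}$ and $h=A_{d,z+\varepsilon}$. This means that
\[ h(t)=(1-t)\big(t\,g'(t)+\varepsilon\,g(t)\big)+d\,t\,g(t), \]
and comparing coefficients gives (\ref{rec}).

(2) We use induction on $d$, starting from $A_{0,0}(t)=1$. The degree bound and the nonnegativity follow from (\ref{rec}), whose two weights are nonnegative for $0\leqslant k\leqslant d$. Replacing $k$ by $d-k$ in (\ref{rec}) shows that the reversed sequences $(g_{d-1-k})_k$ and $(h_{d-k})_k$ satisfy (\ref{rec}) with $1-\varepsilon$ in place of $\varepsilon$. By induction $g_{d-1-k}=a_k(d-1,d-1-z)$, so (1) gives $h_{d-k}=a_k(d,d-z-\varepsilon)$.
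\end{proof}

We now come to the main step.

\begin{Lem}\label{inequalities}
Let $0\leqslant z\leqslant d$. For all integers $i\leqslant j$ with $i+j<d$ we have
\[ a_i(d,z)\leqslant a_j(d,z). \]
\end{Lem}

\begin{proof}
We use induction on $d$. The claim is clear if $i=j$, and it follows from nonnegativity if $i<0$. So let $0\leqslant i<j$, which forces $d\geqslant2$. Write $h_k=a_k(d,z)$, choose $g$ and $\varepsilon$ as in (\ref{rec}), and put $x=i+\varepsilon$ and $y=j+\varepsilon$. Then (\ref{rec}) gives
\[ h_j-h_i=x\,(g_{j-1}-g_i)+y\,(g_j-g_{i-1})+(d+1-x-y)\,(g_{j-1}-g_{i-1}). \tag{$\ast\ast$}\label{key} \]
The three weights are nonnegative, because $x+y\leqslant i+j+2\leqslant d+1$. The three differences are nonnegative by induction, because each of the pairs $(i,j-1)$, $(i-1,j)$ and $(i-1,j-1)$ is weakly increasing and has sum less than $d-1$.
\end{proof}

Summing over $\Pi$ yields the main theorem \cite[Thm.\ 2.14]{SVL}, together with the position of the peak.

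\begin{Thm}\label{Unimodal}
Let $P$ be a lattice parallelepiped of dimension $d$. Then
\[ \delta_i\leqslant\delta_j\quad\text{and}\quad\delta_{d-i}\leqslant\delta_{d-j}\qquad\text{whenever } 0\leqslant i\leqslant j\text{ and } i+j<d. \]
In particular $\delta_0\leqslant\cdots\leqslant\delta_{\lfloor d/2\rfloor}$ and $\delta_{\lceil d/2\rceil}\geqslant\cdots\geqslant\delta_d$, so $\delta(P)$ is unimodal.
\end{Thm}

\begin{proof}
By Lemma~\ref{count} and Lemma~\ref{recurrence}(2),
\[ \delta_k=\sum_{p\in\Pi}a_k\big(d,z(p)\big)\qquad\text{and}\qquad\delta_{d-k}=\sum_{p\in\Pi}a_k\big(d,d-z(p)\big). \]
Apply Lemma~\ref{inequalities} to every term. The choice $j=i+1$ gives the two chains. Since $\lceil d/2\rceil-\lfloor d/2\rfloor\leqslant1$, they imply unimodality.
\end{proof}

\begin{Ex}
The theorem does not extend to $i+j=d$. The unit cube in $\R^3$ has $\Pi=\{0\}$, and so $\delta(P,t)=A_{3,3}(t)=1+4t+t^2$. The parallelepiped of \cite[Ex.\ 2.16]{SVL}, with generators $(0,0,1)$, $(3,0,1)$ and $(0,1,1)$, has $\Pi=\{0,(1,0,1),(2,0,1)\}$, and so $\delta(P,t)=A_{3,3}(t)+2A_{3,1}(t)=1+8t+9t^2$. Thus both $\delta_1>\delta_2$ and $\delta_1<\delta_2$ occur in dimension $3$.
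\end{Ex}

An interior lattice point does settle the comparisons with $i+j=d$.

\begin{Def}\label{AltIncr}
A sequence $(\delta_0,\ldots,\delta_d)$ is \textnormal{alternatingly increasing} if $\delta_0\leqslant\delta_d\leqslant\delta_1\leqslant\delta_{d-1}\leqslant\cdots$, that is, if
\[ \delta_k\leqslant\delta_{d-k}\leqslant\delta_{k+1}\qquad\text{for } 0\leqslant k<d/2. \]
\end{Def}

The following is \cite[Prop.\ 2.17]{SVL}. We take from there the idea of translating by the interior point.

\begin{Prop}\label{Interior}
If the relative interior of a lattice parallelepiped $P$ contains a lattice point, then $\delta(P)$ is alternatingly increasing.
\end{Prop}

\begin{proof}
Fix $0\leqslant k<d/2$. The inequality $\delta_{d-k}\leqslant\delta_{k+1}$ is Theorem~\ref{Unimodal} with $i=k$ and $j=d-1-k$. It remains to show that $\delta_k\leqslant\delta_{d-k}$.

Subtracting the two instances of (\ref{rec}) and using Lemma~\ref{inequalities}, we find
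\[ a_k(d,z+1)-a_k(d,z)=a_k(d-1,z)-a_{k-1}(d-1,z)\geqslant0 \]
for $0\leqslant z\leqslant d-1$, since $(k-1)+k<d-1$. So $a_k(d,z)$ is weakly increasing in $z$.

Let $w$ be an interior lattice point. For $p\in\Pi$, let $p'\in\Pi$ be obtained from $p+w$ by reducing its coordinates modulo $1$. The map $p\mapsto p'$ is injective, so it permutes the finite set $\Pi$. No coordinate of $w$ is an integer, so $p$ and $p'$ cannot vanish in the same coordinate. Hence $z(p)\leqslant d-z(p')$, and
\[ \delta_k=\sum_{p\in\Pi}a_k\big(d,z(p)\big)\leqslant\sum_{p\in\Pi}a_k\big(d,d-z(p')\big)=\delta_{d-k}. \qedhere \]
\end{proof}

\begin{Rem}
The proof of Theorem~\ref{Unimodal} uses only that $\delta(P,t)$ is a nonnegative combination of $A_{d,0}(t),\ldots,A_{d,d}(t)$. It therefore applies unchanged to every lattice polytope with this property, nowadays called \textit{magic positivity}. Lattice zonotopes are examples \cite[Thm.\ 1.3]{BJM}. The argument does not give the stronger conclusion of \cite{Branden,BJM} that $\delta(P,t)$ has only real zeros.
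\end{Rem}

\end{document}
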